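# Twisted denominators of the fake monster superalgebra for all symmetries of finite order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the twisted denominator identity of the fake monster superalgebra for every element of finite order in its Lorentzian symmetry group, an extension of $SO^+(II_{9,1})$. When the fixed lattice has rank greater than 2, the twisted denominator is an explicit Lambert series, and it is either 1 or a holomorphic Borcherds product of singular weight. All these products are quasi-pullbacks of a single modular function on $O(14,2)$. Among the standard twists of this kind, exactly ten types give supersymmetric generalized Kac–Moody superalgebras.

## 1. Introduction

### Previous results

The fake monster superalgebra $G$ was constructed by Scheithauer [S1]. Its denominator is a Borcherds product of weight 4 [B2, Example 13.7]. The best results on its twists that I know are these.

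* [S2, Theorem 3.1] gives twisted denominator identities for elements of **odd order** in a double cover of the Weyl group of $E_8$. Two of them, of orders 3 and 7, yield supersymmetric generalized Kac–Moody superalgebras.
* [S3] proves that **these two** twisted denominators are Borcherds products of singular weight.
* [S4] constructs three superalgebras representing supersymmetric superstrings in dimensions 10, 6 and 4.

For the bosonic fake monster algebra, Borcherds conjectured that all twists by Conway's group are automorphic of singular weight. Wang and Williams [WW] proved this after partial results of Scheithauer. Sun, Wang and Williams [SWW] recently classified the singular Borcherds products on lattices that split two hyperbolic planes. These theorems do not treat twists of $G$.

We remove the restrictions to odd order and to $E_8$, and prove the super analogue of Borcherds' conjecture.

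### Notation

Write $\mathbf e(x)=e^{2\pi ix}$, and let $U$ be the even unimodular hyperbolic plane. Let $\Lambda=II_{9,1}$, and let $\Lambda^+$ be the set of its nonzero vectors in the closed positive cone. We use the superscript $+$ in the same way for other Lorentzian lattices.

The algebra $G$, taken over $\mathbb C$, is a BRST cohomology of $\mathcal V_\Lambda\otimes\mathcal V'$. Here $\mathcal V_\Lambda$ is the lattice vertex algebra and $\mathcal V'$ contains the fermions and ghosts.

Let $\mathcal G$ be the group of pairs $g=(\hat\sigma,u)$, where $\hat\sigma\in\operatorname{Aut}\mathcal V_\Lambda$ and $u\in\mathrm{Spin}^+(9,1)$ lift the same $\sigma\in SO^+(\Lambda)$. It is an extension of $SO^+(\Lambda)$ by $T\times\{\pm1\}$, where $T=\operatorname{Hom}(\Lambda,\mathbb C^\times)$. It fixes the supercurrent and the ghosts, so it acts on $G$ by automorphisms. The element $\kappa=(1,-1)$ is the parity operator. The automorphisms in [S2, Theorem 3.1] lie in $\mathcal G$.

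**Throughout, $g\in\mathcal G$ has finite order.** Let $L=\Lambda^\sigma$. It contains a timelike vector, and $\det\sigma=1$, so it is Lorentzian of rank $2k+2$ with $0\le k\le4$. Orthogonal projection gives a surjection $\pi:\Lambda\to L^*$.

If $\sigma^n\beta=\beta$, define $\varepsilon_n(\beta)$ by $\hat\sigma^ne^\beta=\varepsilon_n(\beta)e^\beta$. Then $\varepsilon=\varepsilon_1$ is a character of $L$. We call $g$ *standard* if $\varepsilon=1$. Every $\sigma$ of finite order has standard lifts.

Choose a Lorentzian plane $\Pi\subset L_{\mathbb R}$. Then $u\in\mathrm{Spin}(\Pi^\perp)=\mathrm{Spin}(8)$. Let $V,S,C$ be the vector and half-spin representations, and let $v,s,c$ be the traces of $u$ on them. After conjugation, $u$ acts on the weight $\nu$ by $\mathbf e((\nu,w))$ for some $w\in\mathbb Q^4$. Its eigenvalues on $V$ are $\mathbf e(\pm w_j)$, so exactly $k$ of the $w_j$ are integers. Put

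$$
E_X(t)=\prod_{n\ge1}\det(1-t^nu\,|\,X),\qquad f_S=\frac{E_V}{E_S},\qquad f_C=\frac{E_V}{E_C},\qquad \chi_n=\prod_{j=1}^4\frac{\sin \pi nw_j}{\sin \pi w_j},
$$

with $\chi_n$ extended by continuity.

For $\alpha\in L^{*+}$ let $\tilde G_\alpha=\bigoplus_{\pi\beta=\alpha}G_\beta$. The *twisted denominator* of $g$ is

$$
\Delta_g=\prod_{\alpha\in L^{*+}}\frac{\det(1-e^\alpha g\,|\,\tilde G_{0,\alpha})}{\det(1-e^\alpha g\,|\,\tilde G_{1,\alpha})}.
$$

The product attached to $g$ in [S2] is $\Delta_{\kappa g}$. Thus our results cover both denominators and superdenominators.

### New results

**Theorem 1 (the identities).**

(a) *If $k\ge1$, then*

$$
\Delta_g=1-(v-s)\sum_{\substack{\lambda\in L^+\\ \lambda^2=0}}\ \sum_{n\ge1}\frac{\chi_n}{n}\,\varepsilon(\lambda)^ne^{n\lambda}
=1+\sum_{\substack{\lambda\in L^+\text{ primitive}\\ \lambda^2=0}}\Big(f_S\big(\varepsilon(\lambda)e^\lambda\big)-1\Big).
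$$

(b) *Let $k=0$. If $L$ is anisotropic, then $\Delta_g=1$. Otherwise let $\lambda_\pm$ be the two primitive null vectors of $L^+$, labelled as in §2.2. Then*

$$
\Delta_g=f_S\big(\varepsilon(\lambda_+)e^{\lambda_+}\big)+f_C\big(\varepsilon(\lambda_-)e^{\lambda_-}\big)-1 .
$$

**Theorem 2 (automorphy).** *Let $k\ge1$ and put $e^\alpha=\mathbf e((\alpha,z))$. If $v=s$, then $\Delta_g=1$. If $v\ne s$, then $\Delta_g$ is the expansion at a cusp of a holomorphic Borcherds product of singular weight $k$, on an even lattice $M_g$ of signature $(2k+2,2)$. Its input is the form (12) below.*

*Up to constants, all these products are quasi-pullbacks of one modular function on $2U\oplus E_8\oplus D_4$. If $g$ is standard of order $N$, then $M_g$ contains $L\oplus U(N^2)$ with finite index.*

For the last theorem put $\theta_d=\prod_{n\ge1}(1-t^{dn})/(1+t^{dn})$. Let $\varphi$ be the characteristic polynomial of $\sigma$ on $L^\perp$, and let $\Phi_m$ be the $m$-th cyclotomic polynomial.

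**Theorem 3 (the supersymmetric twists).** *For standard $g$ with $k\ge1$, the following are equivalent.*

1. *$\Delta_g=\prod_{\alpha\in L^{*+}}\big(\frac{1-e^\alpha}{1+e^\alpha}\big)^{m(\alpha)}$ with integers $m(\alpha)\ge0$, not all zero.*
2. *$v-s$ is a positive even integer.*
3. *$g$ has one of the ten types below, where $w$ represents the conjugacy class of $u$.*

*All ten types occur. In each case $\Delta_g$ is the denominator of a generalized Kac–Moody superalgebra without real roots, whose even and odd root multiplicities both equal $m(\alpha)$.*

| Carter type | $\varphi$ | $w$ | $L$ | $f_S$ |
|---|---|---|---|---|
| $\emptyset$ | $1$ | $(0,0,0,1)$ | $U\oplus E_8$ | $\theta_1^8$ |
| $2A_1$ | $\Phi_2^2$ | $(\frac12,0,0,0)$ | $U\oplus D_6$ | $\theta_1^2\theta_2^4$ |
| $2A_2$ | $\Phi_3^2$ | $(\frac13,\frac13,0,1)$ | $U\oplus 2A_2$ | $\theta_1^2\theta_3^2$ |
| $D_4(a_1)$ | $\Phi_4^2$ | $(\frac14,\frac14,0,1)$ | $U\oplus D_4$ | $\theta_1^4$ |
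| $A_3+A_1$ | $\Phi_2^2\Phi_4$ | $(\frac12,\frac14,0,0)$ | $U\oplus A_3\oplus A_1$ | $\theta_1\theta_2\theta_4^2$ |
| $A_6$ | $\Phi_7$ | $(\frac17,\frac27,\frac37,1)$ | $U\oplus\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)$ | $\theta_1\theta_7$ |
| $D_6(a_1)$ | $\Phi_4\Phi_8$ | $(\frac18,\frac14,\frac38,1)$ | $U\oplus 2A_1$ | $\theta_1^2$ |
| $D_6(a_2)$ | $\Phi_2^2\Phi_6^2$ | $(\frac16,\frac16,\frac12,0)$ | $U\oplus 2A_1$ | $\theta_1\theta_2\theta_6/\theta_3$ |
| $E_6$ | $\Phi_3\Phi_{12}$ | $(\frac1{12},\frac13,\frac5{12},1)$ | $U\oplus A_2$ | $\theta_1\theta_3$ |
| $E_6(a_2)$ | $\Phi_3\Phi_6^2$ | $(\frac16,\frac16,\frac13,1)$ | $U\oplus A_2$ | $\theta_1^3/\theta_3$ |

The rows $\emptyset$, $2A_2$ and $A_6$ are the algebras of [S1, S2]. I believe that $D_4(a_1)$ and $D_6(a_1)$ give the 6- and 4-dimensional algebras of [S4], and I claim no novelty for them. To my knowledge the other five algebras, including one of rank 8, are new.

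Some forms in Theorem 2 are known in other guises, and the homological method of [S2] could be adapted to give the sums over null rays in Theorem 1. The main new assertions are the closed Lambert series, the automorphy of every twist with $k\geq 1$, and the classification.

The proofs rest on a three-term relation between Borcherds products (§3). A conjugation argument (§4) shows that every twisted identity follows from this one relation.

## 2. Preliminaries

### 2.1 Triality

Let $D=D_4\subset\mathbb Z^4$. Its nontrivial cosets in $D^*$ are

$$D_V=D+(1,0,0,0),\qquad D_S=D+(\tfrac12,\tfrac12,\tfrac12,\tfrac12),\qquad D_C=D_V+D_S .$$

The norm 1 vectors of $D_X$ are the weights of $X$. We regard $v,s,c,E_X,\chi_n$ as functions of $w\in\mathbb C^4$. Let $\eta$ be Dedekind's function and put

$$
\Theta_X(w)=\sum_{\nu\in D_X}q^{\nu^2/2}\mathbf e((\nu,w)),\qquad \eta_X(w)=q^{1/3}E_X(q),
$$

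$$
\delta=d_V=s-c,\qquad d_S=c-v,\qquad d_C=v-s .
$$

Direct expansion and Jacobi's triple product give

$$
\delta(w)=\prod_{j=1}^4\big(\mathbf e(w_j/2)-\mathbf e(-w_j/2)\big),\qquad \Theta_S-\Theta_C=\delta\,\eta^4\eta_V. \tag{1}
$$

The group $O(D)$ permutes the three cosets as $S_3$, so (1) has analogues under cyclic permutation of $V,S,C$. In particular, $d_X^2=\det(1-u\,|\,X)$. Also $\chi_n(w)=\delta(nw)/\delta(w)$ lies in $\mathbb Z[D^*]$.

### 2.2 Traces on root spaces

The only property of $G$ we need is the equivariant no-ghost theorem ([GSW, Chapter 4], [S1], used in this form in [S2, §2]). It identifies $G_\beta$ with the states of mass level $-\beta^2/2$ in

$$
e^\beta\otimes(\text{8 transverse bosons})\otimes(\text{8 GSO-projected transverse fermions}).
$$

The identification is equivariant for symmetries fixing pointwise a Lorentzian plane through $\beta$. The bosons have character $1/\eta_V$. The fermions have character $\Theta_V/\eta^4$ in the even sector, and $\Theta_S/\eta^4$ or $\Theta_C/\eta^4$ in the odd sector.

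By (1), the two possible odd characters of the whole space differ by the constant $s-c$. This constant vanishes unless the fixed space is a plane. Hence the choice matters only when $k=0$ and $\beta$ is a null vector of $\Pi$.

In that case $G_{1,\beta}$ is the space of solutions of the Dirac equation $\beta\cdot\psi=0$ in the 16-dimensional half-spin module. This space is $S$ on one positive null ray $\ell_+$ of $\Pi$, and $C$ on the other ray $\ell_-$. We label $\lambda_\pm\in\ell_\pm$.

All Lorentzian planes fixed pointwise by $\sigma^n$ are conjugate under the centralizer of $u^n$. So for $\beta\in\Lambda^+$ with $\sigma^n\beta=\beta$,

$$
\operatorname{str}(g^n|G_\beta)=\varepsilon_n(\beta)\,[q^{-\beta^2/2}]\,\frac{\Theta_V(nw)-\Theta_S(nw)}{\eta^4\,\eta_V(nw)}, \tag{2}
$$

except that $S$ is replaced by $C$ when $k=0$ and $\beta\in\ell_-$. Root spaces moved by $g^n$ contribute no trace, so

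$$
\log\Delta_g=-\sum_{n\ge1}\frac1n\sum_{\substack{\beta\in\Lambda^+\\ \sigma^n\beta=\beta}}\operatorname{str}(g^n|G_\beta)\,e^{n\pi\beta}. \tag{3}
$$

### 2.3 Quoted results on modular forms

Let $M$ be an even lattice of signature $(l,2)$ with $l\ge3$, and let $\widetilde O^+(M)$ be its discriminant kernel.

**(A)** [B2, Theorem 13.3]. Let $F=\sum c_\gamma(n)q^n\mathfrak e_\gamma$ be weakly holomorphic of weight $1-l/2$ for the Weil representation, with integer coefficients. There is a meromorphic form of weight $c_0(0)/2$ for $\widetilde O^+(M)$, with a character, whose divisor is

$$\sum_{\lambda\in M^*/\pm1,\ \lambda^2>0}c_\lambda(-\lambda^2/2)\,\lambda^\perp .$$

Suppose $M=U\oplus K$. Near the corresponding cusp, for $\operatorname{Im}Z$ in a Weyl chamber $W$, this form is a constant times

$$\mathbf e((\rho,Z))\prod_{\lambda\in K^*,\ (\lambda,W)>0}\big(1-\mathbf e((\lambda,Z))\big)^{c_\lambda(-\lambda^2/2)}$$

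for some $\rho\in K_{\mathbb R}$.

**(B)** [GHS, Corollary 1.8 and Proposition 3.3]. If $M\supset2U\oplus E_8$, then $\widetilde{SO}^+(M)$ has no nontrivial character. It acts transitively on the primitive vectors of $M^*$ with given norm and given class in $M^*/M$.

**(C)** [Ma, Theorem 1.1]. Let $M'\subset M$ be primitive of signature $(l',2)$ with $l'\ge3$. The *quasi-pullback* of the lift of $F$ is obtained by dividing by linear forms for the components of its divisor that contain the domain of $M'$, with multiplicities, and then restricting. The weight increases by the sum of those multiplicities.

Up to a constant, the quasi-pullback is again a Borcherds lift. Its input is obtained by pulling $F$ back to $M'\oplus M'^\perp$ and contracting with the vector-valued theta series of $M'^\perp$.

## 3. A three-term relation

Write $\eta^{-12}=\sum a(n)q^n=q^{-1/2}+12q^{1/2}+\cdots$. For $X\in\{V,S,C\}$ define

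$$
P_X=\prod_{\beta\in\Lambda^+}\ \prod_{\nu\in D_X}\Big(1-\mathbf e((\nu,w))\,e^\beta\Big)^{a(-(\beta^2+\nu^2)/2)} .
$$

In this section $w$ is a variable. Thus $P_X$ lies in the ring $\mathcal A$ of formal series in the $e^\beta$, $\beta\in\Lambda^+\cup\{0\}$, with coefficients in $\mathbb C[D^*]$. We have

$$
\log P_X=-\sum_{n\ge1}\frac1n\sum_{\beta\in\Lambda^+}e^{n\beta}\,[q^{-\beta^2/2}]\frac{\Theta_X(nw)}{\eta^{12}}. \tag{4}
$$

**Proposition 4.** *In $\mathcal A$,*

$$(s-c)P_V+(c-v)P_S+(v-s)P_C=0.$$

A similar triality triple of products, on the smaller lattice $2U\oplus D_4$, appears in [CMW, Appendix A.1].

*Proof.* Put $K=\Lambda\oplus D$ and $M=U\oplus K$, of signature $(14,2)$. Write $Z=(z,w)\in K_{\mathbb C}$ and $e^\beta=\mathbf e((\beta,z))$.

**Step 1: convergence.** Let $\mathcal Y\subset\Lambda_{\mathbb R}$ be the open timelike cone pairing positively with $\Lambda^+$. Fix $Y_0\in\mathcal Y$ of norm $-1$. Only vectors with $\nu^2\le1-\beta^2$ occur in $P_X$. Moreover, $a(n)=O(e^{C\sqrt n})$ and $\sqrt{-\beta^2}\le(\beta,Y_0)$. So for large $t$, the series (4) converges absolutely on

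$$\Omega=\{\operatorname{Im}z\in tY_0+\mathcal Y,\ |\operatorname{Im}w|<1\}.$$

On $\Omega$, each $P_X$ is holomorphic and nowhere zero. It tends to 1 as $\operatorname{Im}z\to\infty$ along $Y_0$.

**Step 2: the quotients are modular.** For $X\neq Y$, the standard generators of $SL_2(\mathbb Z)$ both act by $-1$ on $\mathfrak e_X-\mathfrak e_Y$ in the Weil representation of $M$. They also act by $-1$ on $\eta^{-12}$ in weight $-6$. So (A) applies to $\eta^{-12}(\mathfrak e_X-\mathfrak e_Y)$. Its lift $\Psi_{XY}$ has weight 0 and divisor $H_X-H_Y$, where

$$H_X=\sum_{\lambda\in(M+D_X)/\pm1,\ \lambda^2=1}\lambda^\perp.$$

By (B), $\Psi_{XY}$ is invariant under $\Gamma=\widetilde{SO}^+(M)$.

Take the Weyl chamber containing $(Y_0,y)$, with $y$ small and generic. The positive vectors $(\beta,\nu)$ with nonzero exponent are of two kinds. Those with $\beta\in\Lambda^+$ give $P_X/P_Y$. Those with $\beta=0$, $\nu^2=1$ and $(\nu,y)>0$ give $d_X/d_Y$ times an exponential, by (1). After normalizing the constant,

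$$\Psi_{XY}=\mathbf e((\rho',Z))\,\frac{d_XP_X}{d_YP_Y}\quad\text{on }\Omega$$

for some $\rho'\in K_{\mathbb R}$.

The group $O^+(\Lambda)\times\{\pm1_D\}$ lies in $\widetilde O^+(M)$, so it multiplies $\Psi_{XY}$ by constants. It also fixes each $d_XP_X$, and every image of $\Omega$ under it meets $\Omega$. Therefore it fixes $\rho'$, which forces $\rho'=0$. Hence

$$
\Psi_{XY}=\frac{d_XP_X}{d_YP_Y}\quad\text{on }\Omega. \tag{5}
$$

**Step 3: the poles cancel.** The $\Gamma$-invariant function $\Psi_{VC}+\Psi_{SC}$ has at most simple poles, all along $H_C$.

Let $\nu$ be a weight of $C$. The reflection in $\nu$ interchanges $D_V$ and $D_S$. So on the hyperplane $(\nu,w)=0$ we have $v=s$ and $P_V=P_S$, and therefore

$$d_VP_V+d_SP_S=(s-v)P_V=0 .$$

By (5), there is no pole along $\nu^\perp$. All norms in $M^*$ are integers, so vectors of norm 1 are primitive in $M^*$. By (B), $\Gamma$ is transitive on the components of $H_C$.

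Thus $\Psi_{VC}+\Psi_{SC}$ is holomorphic, and by Koecher's principle it is constant. Letting $\operatorname{Im}z\to\infty$ shows that the constant is $(d_V+d_S)/d_C=-1$. This proves the relation on $\Omega$, and hence coefficientwise. ∎

By (1) and (4), $\log(P_C/P_S)=\delta B$, where

$$
B=\sum_{n\ge1}\frac{\chi_n(w)}n\sum_{\beta\in\Lambda^+}e^{n\beta}\,[q^{-\beta^2/2}]\frac{\eta_V(nw)}{\eta^8}\ \in\mathcal A .
$$

Proposition 4 now reads $\delta P_V/P_S=\delta-(v-s)(\exp(\delta B)-1)$. Since $\delta$ is not a zero divisor in $\mathcal A$,

$$
\frac{P_V}{P_S}=1-(v-s)\sum_{j\ge1}\frac{\delta^{j-1}B^j}{j!}. \tag{6}
$$

This identity can be evaluated at every $w$, including the zeros of $\delta$.

## 4. Diagonalizing the twist

From now on, $w$ is again the vector attached to $g$. The next lemma uses the idea, familiar from Kac and Peterson [KP], of conjugating a lifted Weyl group element into a torus.

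**Lemma 5.** *Let $g$ have order $N$. There is $h\in\frac1N\Lambda$ such that, for all $n\ge1$ and $\alpha\in L^*$,*

$$
\frac1{\eta^8}\sum_{\pi\beta=\alpha}\mathbf e(n(h,\beta))\,q^{\beta^2/2}
=\frac1{\eta_V(nw)}\sum_{\substack{\pi\beta=\alpha\\ \sigma^n\beta=\beta}}\varepsilon_n(\beta)\,q^{\beta^2/2}, \tag{7}
$$

*where $\beta$ runs over $\Lambda$. If $g$ is standard, one can take $h\perp L$.*

*Proof.* The group $O^+(\Lambda)$ is the Coxeter group $W(E_{10})$, generated by the reflections in vectors of norm 2 [CS, Chapter 27]. The stabilizer of a timelike vector is a finite parabolic subgroup, generated by the reflections fixing that vector. Apply this to a generic timelike vector of $L_{\mathbb R}$. We obtain $\sigma\in W(R)$, where $R$ is the finite root system of $L^\perp$.

Let $\mathcal V[\alpha]\subset\mathcal V_\Lambda$ be the sum of the Fock spaces over the $e^\beta$ with $\pi\beta=\alpha$. Since $L^\perp$ is positive definite, its $L_0$-eigenspaces are finite-dimensional. They are preserved by the zero modes of the reductive Lie algebra

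$$\Lambda_{\mathbb C}\oplus\bigoplus_{r\in R}\mathbb Ce^r .$$

These zero modes are derivations, and the weights lie in $\Lambda$. So they integrate to an action, by automorphisms, of the connected reductive group $H$ with maximal torus $T$ and root system $R$. The action is faithful because that of $T$ is.

An element of $N_H(T)$ above $\sigma$ is a lift of $\sigma$ to $\mathcal V_\Lambda$, so it differs from $\hat\sigma$ by an element of $T$. Hence $\hat\sigma\in H$. Having finite order, $\hat\sigma$ is conjugate in $H$ to an element $\beta\mapsto\mathbf e((h,\beta))$ of $T$, with $Nh\in\Lambda$.

The $n$-th powers of these two elements have the same graded trace on $\mathcal V[\alpha]$. Cancelling the contribution of the two oscillator directions in $\Pi$ gives (7).

For $\beta\in L$, the line $\mathbb Ce^\beta$ is $H$-stable, so $\mathbf e((h,\beta))=\varepsilon(\beta)$. If $g$ is standard, this gives $\pi h\in L^*=\pi\Lambda$. Subtracting a vector of $\Lambda$ then makes $\pi h=0$. ∎

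Define $\mathrm{sp}$ on $\mathcal A$ by evaluating coefficients at $w$ and sending

$$e^\beta\longmapsto\mathbf e((h,\beta))e^{\pi\beta}.$$

This is a ring homomorphism, well defined because $\pi:\Lambda^+\to L^{*+}$ has finite fibres.

Let $F\in q^{1/3}\mathbb C[[q]]$. Multiply (7) by $F$ and take constant terms. Vectors with $\beta^2>0$ contribute nothing. Multiplying by $e^{n\alpha}$ and summing over $\alpha\in L^{*+}$ gives

$$
\mathrm{sp}\Big(\sum_{\beta\in\Lambda^+}e^{n\beta}[q^{-\beta^2/2}]\frac F{\eta^8}\Big)
=\sum_{\substack{\beta\in\Lambda^+\\ \sigma^n\beta=\beta}}\varepsilon_n(\beta)\,e^{n\pi\beta}\,[q^{-\beta^2/2}]\frac F{\eta_V(nw)}. \tag{8}
$$

## 5. Proof of Theorem 1

Apply (8) with $F=(\Theta_V(nw)-\Theta_S(nw))/\eta^4$, and compare (4) with (2) and (3). If $k\ge1$, or if $L$ is anisotropic, we get

$$
\Delta_g=\mathrm{sp}(P_V/P_S). \tag{9}
$$

In the remaining case put $x=\varepsilon(\lambda_+)e^{\lambda_+}$, $y=\varepsilon(\lambda_-)e^{\lambda_-}$ and $r=E_C/E_S$. The exception in (2) then gives

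$$
\Delta_g=\mathrm{sp}(P_V/P_S)\,/\,r(y). \tag{10}
$$

Next apply (8) with $F=\eta_V(nw)$. Only null vectors survive on the right, so

$$
\mathrm{sp}(B)=\sum_{n\ge1}\frac{\chi_n}n\sum_{\substack{\beta\in\Lambda^+,\ \beta^2=0\\ \sigma^n\beta=\beta}}\varepsilon_n(\beta)e^{n\pi\beta}.
$$

If $\sigma^n$ has a larger fixed space than $\sigma$, then $nw_j\in\mathbb Z$ and $w_j\notin\mathbb Z$ for some $j$. In that case $\chi_n=0$. Hence only vectors of $L$ contribute:

$$
\mathrm{sp}(B)=\sum_{\substack{\lambda\in L^+\\ \lambda^2=0}}\sum_{n\ge1}\frac{\chi_n}n\,\varepsilon(\lambda)^ne^{n\lambda}. \tag{11}
$$

We also need the restriction of $\Delta_g$ to a null ray. Such a ray is extremal in the cone, so deleting all terms off it is a ring homomorphism. If $\pi\beta$ is null and $\beta^2\le0$, then $\beta=\pi\beta\in L$. By (2), the restriction of $\Delta_g$ to the ray of a primitive null vector $\lambda\in L^+$ is therefore $f_S(\varepsilon(\lambda)e^\lambda)$. On the exceptional ray it is $f_C(y)$.

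**Part (a).** Here $\delta(w)=0$, so (6) and (9) give $\Delta_g=1-(v-s)\,\mathrm{sp}(B)$. With (11), this is the first formula. It shows that $\Delta_g$ is supported on null rays, and restricting to each ray gives the second.

**Part (b).** Here $\delta(w)\ne0$. If $L$ is anisotropic, then $\mathrm{sp}(B)=0$ and $\Delta_g=1$.

Otherwise, note that

$$\log r(t)=\delta\sum_{n\geq 1}\frac{\chi_n}{n}\frac{t^n}{1-t^n}.$$

So (11) gives $\exp(\delta\,\mathrm{sp}(B))=r(x)r(y)$. By (6) and (10),

$$
\Delta_g=\frac1\delta\Big(\frac{v-c}{r(y)}-(v-s)\,r(x)\Big).
$$

This has no mixed terms in $x$ and $y$, and its constant term is 1. Its restrictions to the two rays are $f_S(x)$ and $f_C(y)$. This proves (b). ∎

**Example.** For $g=\kappa$ we have $w=(0,0,0,1)$, $v-s=16$ and $\chi_n=(-1)^{n-1}n^4$. On each null ray we get

$$1-16\sum_{n\geq1}(-1)^{n-1}\frac{n^3t^n}{1-t^n}=1-16t+112t^2-448t^3+\cdots .$$

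This recovers the denominator identity of [S1].

**Remark (twists outside $W(E_8)$).** The $E_{10}$ diagram has a subdiagram $3A_2$. The fixed lattice of its Coxeter element has rank 4 and discriminant group $(\mathbb Z/3)^3$, so it contains no copy of $U$. This element is therefore not conjugate into $W(E_8)$. Thus Theorem 1 gives new cases even in odd order.

**Remark (chirality).** Part (b) corrects [S2, Theorem 3.1] in the case $E_8^u=0$, where that theorem uses the same half-spin module on both rays. For the fixed-point-free element of order 3 in $W(E_8)$, we have $v=-4$ and $\{s,c\}=\{5,-4\}$, so the two rays differ. The examples in [S2] are unaffected.

For this element, $\Delta_g=\eta(3\tau)^3/\eta(\tau)^9$ depends on one variable and has weight $-3$. So the hypothesis $k\ge1$ in Theorem 2 cannot be dropped.

## 6. Proof of Theorem 2

If $v=s$, Theorem 1(a) gives $\Delta_g=1$. Assume $v\ne s$. Since $k\ge1$, we have $s=c$, and so $d_S(w)\ne0$.

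**The lattice.** Keep $M=U\oplus K$ from §3. Let $p,p'$ be a null basis of $U$ with $(p,p')=1$. The tube domain is embedded by $\iota(Z)=Z+p'-\frac12Z^2p$.

Put $b=(h,w)\in K_{\mathbb Q}$. The rational isometry

$$
t_b:\quad p\mapsto p,\qquad \xi\mapsto \xi-(\xi,b)p\ \ (\xi\in K),\qquad p'\mapsto p'+b-\tfrac12b^2p
$$

satisfies $t_b\,\iota(Z)=\iota(Z+b)$. Define

$$M_g=M\cap t_b\big((U\oplus L)_{\mathbb Q}\big).$$

This is a primitive sublattice of signature $(2k+2,2)$. Its tube domain at the cusp $p$ consists of the points $Z=(z+h,w)$ with $z\in L_{\mathbb C}$ and $\operatorname{Im}z\in\mathcal Y$.

**The quasi-pullback.** Let $w'$ denote the variable in $D_{\mathbb C}$. By (5), on $\Omega$ we have

$$\Psi_{VS}=\frac{\delta(w')}{d_S(w')}\cdot\frac{P_V}{P_S}.$$

Near a point $(z+h,w)\in\Omega$, the functions $d_S$, $P_V$ and $P_S$ are holomorphic and nonzero. So by (1), the components of the divisor containing the domain of $M_g$ are exactly the $k$ hyperplanes $w'_j=w_j$ with $w_j\in\mathbb Z$. Each has multiplicity 1.

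The quasi-pullback of $\Psi_{VS}$ to $M_g$ therefore has weight $k$. It is a nonzero constant times

$$(P_V/P_S)(z+h,w),$$

which equals $\Delta_g(z)$ by (9).

By (C), $\Delta_g$ is, up to a constant, the Borcherds lift of

$$
F_g=\eta^{-12}\sum_{\gamma\in M_g^*/M_g}(\vartheta_{V,\gamma}-\vartheta_{S,\gamma})\,\mathfrak e_\gamma,
\qquad
\vartheta_{X,\gamma}=\sum_{\substack{\xi\in(M_g^\perp)^*\\ \gamma+\xi\in M+D_X}}q^{\xi^2/2}. \tag{12}
$$

This form has integer coefficients. The weight $k=(2k+2)/2-1$ is the singular weight.

**Holomorphy.** We have $|\chi_n|\le n^4$ and $|\varepsilon|=1$. So the series in Theorem 1(a) converges locally uniformly on the whole tube domain. It agrees with the meromorphic quasi-pullback on an open set, hence everywhere. The product is therefore holomorphic, and it is holomorphic at the cusps by Koecher's principle.

**The level.** Let $g$ be standard of order $N$, and choose $h\perp L$. Then $t_b$ fixes $L$ pointwise. Since $Nb\in K$, we have $N^2t_b(p')\in M$. So $M_g$ contains

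$$L\oplus\langle p,\,N^2t_b(p')\rangle\cong L\oplus U(N^2). \qquad ∎$$

## 7. Proof of Theorem 3

**(1) ⇒ (2).** Since $\Delta_g\ne1$, Theorem 1 shows that $v\ne s$ and that $L^+$ contains a primitive null vector $\lambda$. On its ray, $\Delta_g=1-(v-s)e^\lambda+\cdots$. Comparing lowest terms gives $v-s=2m(\lambda)$, a positive even integer.

**(2) ⇒ (3).** By the proof of Lemma 5, $\sigma\in W(R)$ for a parabolic root system $R\subset L^\perp$. Since $\sigma$ fixes no nonzero vector of $L^\perp$, the rank of $R$ is $8-2k\le6$.

For irreducible simply laced root systems of rank at most 6, the Weyl group elements without eigenvalue 1 have the following characteristic polynomials [Ca].

* $A_n$: $(t^{n+1}-1)/(t-1)$.
* $D_n$: $\prod_i(t^{n_i}+1)$, for a partition of $n$ with an even number of parts.
* $E_6$: $\Phi_3\Phi_{12}$, $\Phi_9$, $\Phi_3\Phi_6^2$, $\Phi_3^3$ or $\Phi_2^2\Phi_3\Phi_6$.

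From $s=c$ and $s+c=16\prod_j\cos\pi w_j$ we get

$$v=2k+\operatorname{tr}(\sigma|L^\perp),\qquad |s|=2^{k-1}\sqrt{\varphi(-1)}.$$

Suppose first that $\Phi_2\nmid\varphi$. The list leaves thirteen possibilities.

| $\varphi$ | $(v,\lvert s\rvert)$ | $\varphi$ | $(v,\lvert s\rvert)$ |
|---|---|---|---|
| $1$ | $(8,8)$ | $\Phi_3$ | $(5,4)$ |
| $\Phi_3^2$ | $(2,2)$ | $\Phi_5$ | $(3,2)$ |
| $\Phi_4^2$ | $(4,4)$ | $\Phi_3^3$ | $(-1,1)$ |
| $\Phi_7$ | $(1,1)$ | $\Phi_3\Phi_4^2$ | $(1,2)$ |
| $\Phi_4\Phi_8$ | $(2,2)$ | $\Phi_3\Phi_5$ | $(0,1)$ |
| $\Phi_3\Phi_{12}$ | $(1,1)$ | $\Phi_9$ | $(2,1)$ |
| $\Phi_3\Phi_6^2$ | $(3,3)$ | | |

Condition (2) holds exactly for the seven entries on the left, with $s=-v$.

Now suppose that $\Phi_2\mid\varphi$. Then $s=0$, and $\varphi=\Phi_2^2\psi$ because $\det\sigma=1$. Here $\psi$ is a product of cyclotomic polynomials other than $\Phi_1$, of degree $6-2k$.

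* If $k=3$, then $\psi=1$ and $v=4$.
* If $k=2$, then $\psi=\Phi_2^2,\Phi_3,\Phi_4,\Phi_6$ give $v=0,1,2,3$. Only $\Phi_4$ qualifies.
* If $k=1$, then $v$ is the sum of the roots of $\psi$. The roots of each $\Phi_m$ sum to at most 1, and the root of $\Phi_2$ is $-1$. So $v\ge2$ forces $\psi=\Phi_6^2$.

This gives the ten polynomials of Theorem 3. Since $k\ge1$, the polynomial $\varphi$ determines $u$ up to conjugacy and sign. The sign is fixed by $s$ when $s\ne0$, and the two signs are conjugate when $s=0$. This gives the column $w$.

In each of the ten cases, the list above shows that $\varphi$ determines $R$. Each such $R$ is parabolic in $E_8$, so all ten types occur.

The simple roots of $E_{10}$ form a basis of $\Lambda$, so $L^\perp=\mathbb ZR$. Thus $L$ lies in the genus of $U\oplus R^\perp_{E_8}$. A lattice splitting $U$ is unique in its genus [N, §1.13]. This gives the column $L$.

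**(3) ⇒ (1), and the superalgebras.** In the seven rows with $w_4=1$, the eigenvalues of $u$ on $S$ are the negatives of those on $V$. In the rows $2A_1$, $A_3+A_1$ and $D_6(a_2)$, the characteristic polynomial on $S$ is $\Phi_4^4$, $\Phi_8^2$ and $\Phi_4^2\Phi_{12}$ respectively. Forming $E_V/E_S$ gives the column $f_S$.

Write $f_S=\prod_d\theta_d^{a_d}$ and $m_n=\sum_{d\mid n}a_d$. Then

$$f_S=\prod_{n\ge1}\Big(\frac{1-t^n}{1+t^n}\Big)^{m_n},$$

and the table shows that $m_n\ge0$ for all $n$.

Take as simple roots the vectors $n\lambda$, for $\lambda\in L^+$ primitive and null, each with $m_n$ even and $m_n$ odd copies. Their inner products are nonpositive, and they vanish exactly for proportional vectors. So these roots define a generalized Kac–Moody superalgebra with no real roots and Weyl vector 0.

Its denominator and superdenominator formulas [R, Chapter 2] are the two sign choices in

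$$
\prod_{\alpha\in L^+}\frac{(1-e^\alpha)^{\operatorname{mult}_0\alpha}}{(1\pm e^\alpha)^{\operatorname{mult}_1\alpha}}
=1+\sum_\lambda\Big(\prod_{n\ge1}\Big(\frac{1-e^{n\lambda}}{1\pm e^{n\lambda}}\Big)^{m_n}-1\Big).
$$

With the lower sign the right side is 1, so $\operatorname{mult}_0=\operatorname{mult}_1$. With the upper sign the right side is $\Delta_g$, by Theorem 1(a). This proves (1) and the last assertion. ∎

### The root multiplicities

Let $T_d(\alpha)=\operatorname{str}(g^d|\tilde G_\alpha)$. By (2) and the triality analogue of (1),

$$
T_d(\alpha)=\big(v(dw)-s(dw)\big)\sum_{\substack{\pi\beta=\alpha\\ \sigma^d\beta=\beta}}\varepsilon_d(\beta)\,[q^{-\beta^2/2}]\frac{\eta_C(dw)}{\eta_V(dw)} .
$$

We have $\log\frac{1-t}{1+t}=-2\sum_{j\text{ odd}}t^j/j$. So Möbius inversion of (3) gives, for all ten algebras,

$$
m(\alpha)=\sum_{\substack{d,j\ge1,\ j\text{ odd}\\ \alpha\in djL^*}}\frac{\mu(j)}{2dj}\,T_d\Big(\frac\alpha{dj}\Big).
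$$

We spell out two cases, with $\theta_d$ evaluated at $t=q$.

**Type $2A_1$, of rank 8.** The factor $v(dw)-s(dw)$ equals 4 for odd $d$, equals 16 for $d\equiv2\pmod 4$, and vanishes otherwise. Also $\varepsilon_2(\beta)=(-1)^{(\beta,\sigma\beta)}$ by [B1, Lemma 12.1]. So for $\alpha\in L^+$,

$$
m(\alpha)=2\,[q^{-\alpha^2/2}]\,\theta_1^{-2}\theta_2^{-4}+4\sum_{\substack{\beta\in\Lambda\\ \beta+\sigma\beta=\alpha}}(-1)^{(\beta,\sigma\beta)}\,[q^{-\beta^2/2}]\,\theta_1^{-8}.
$$

**Type $E_6(a_2)$.** Here $T_d=T_1$ if $\gcd(d,6)=1$, and $T_d=0$ otherwise. Put

$$\sum b(n)q^n=\theta_3/\theta_1^3=1+6q+24q^2+78q^3+222q^4+\cdots.$$

On $L=U\oplus A_2$ the identity is

$$
\prod_{\alpha\in L^+}\left(\frac{(1-e^\alpha)^3(1+e^{3\alpha})}{(1+e^\alpha)^3(1-e^{3\alpha})}\right)^{b(-\alpha^2/2)}
=1+\sum_{\substack{\lambda\in L^+\text{ primitive}\\ \lambda^2=0}}\Big(\frac{\theta_1^3}{\theta_3}(e^\lambda)-1\Big).
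$$
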